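# Betti numbers of a typical simplicial complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Betti numbers of a simplicial complex chosen uniformly among all complexes on $n=2k$ vertices. Markström and Pinto proved that $\beta_{k-1}$ is at least $(1+o(1))2^{(n-1)/2}/\sqrt{\pi n}$ and conjectured that this is its asymptotic value. We show that, over every fixed field, it is the asymptotic value of the smaller of $\beta_{k-2}$ and $\beta_{k-1}$. The larger one has order $2^{n/2}n^{-1/4}$ and a half-normal limit law. The conjectured formula therefore holds with probability tending to $1/2$. We also show that, for each fixed prime $p$, the integral homology has no $p$-torsion with high probability.

## 1. Introduction

Let $n=2k$, let $E$ be the family of $k$-subsets of $[n]$, and put $N=|E|=\binom nk$. Let $\Delta$ be chosen uniformly among all families of subsets of $[n]$ that are closed under taking subsets. This is the *uniform random simplicial complex*. It plays the role for complexes that $G(n,1/2)$ plays for graphs. We write w.h.p. for "with probability tending to $1$ as $k\to\infty$".

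The faces of $\Delta$ were described by Korshunov [7] in his asymptotic solution of Dedekind's problem. We need the following part of his result (see also [12, Theorem 1]).

**Korshunov's Theorem.** *W.h.p. $\Delta$ has no face with more than $k+1$ vertices. If two faces with $k+1$ vertices are joined whenever they share $k$ vertices, then w.h.p. every connected component has at most two members.*

Markström and Pinto [12] used this description to study the reduced Betti numbers $\beta_i$ of $\Delta$. Put
$$h_n=\binom n{k+1}2^{-k-1}\sim\frac{2^{(n-1)/2}}{\sqrt{\pi n}}.$$
By counting boundaries of missing simplices, they proved that $\beta_{k-1}\ge(1-o(1))h_n$ w.h.p. They conjectured that $\beta_{k-1}=(1+o(1))h_n$ w.h.p. over every field [12, Conjecture 1]. They also suggested that the Euler characteristic is asymptotically normal. Our main result settles both questions.

**Theorem 1.1.** *Fix a coefficient field and a prime $p$.*

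1. *W.h.p. the reduced homology of $\Delta$ vanishes outside degrees $k-2$ and $k-1$, and*
$$\min(\beta_{k-2},\beta_{k-1})=h_n+O(2^{n/3}).$$
2. *If $G$ is a standard normal variable, then*
$$\frac{2}{\sqrt N}\,(\beta_{k-2},\beta_{k-1})\ \xrightarrow{\ d\ }\ \big(\max(-G,0),\ \max(G,0)\big).$$
3. *W.h.p. $H_*(\Delta;\mathbb Z)$ has no $p$-torsion.*

Since $\sqrt N\asymp n^{1/4}h_n$, the conjectured formula holds for asymptotically half of all complexes. Its failure for the other half can already be read from the Euler characteristic. The substance of the theorem is the upper bound on the Betti numbers.

The faces of $\Delta$ in $E$ form, almost, a Linial–Meshulam complex [9] of density $1/2$. The boundary map on $E$ has rank exactly $N/2$, so this complex is critical. In fixed dimension the transition was determined by Linial and Peled [11], using local weak limits. In growing dimension, the sharp threshold method of Kudekar et al. [8] locates it within $o(N)$ faces. For the analogous problem on Reed–Muller codes, precision $N^{1/2+o(1)}$ was recently obtained in [19]. Here we need precision $o(\sqrt N)$. We are not aware of an earlier upper bound of the form $N^{1-c}$ on the Betti numbers of $\Delta$.

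The required precision comes from the next theorem. For $Y\subset E$, let $S(Y)$ be the union of the supports of the cycles in $Y$. Let $Y^*=\{[n]\setminus\sigma:\sigma\in E\setminus Y\}$. Cycles in $Y^*$ correspond to cocycles of the full simplex that vanish on $Y$.

**Theorem 1.2.** *For each prime $p$ there is $c>0$ for which the following holds over $\mathbb F_p$. Let $F_0,F_1\subset E$ be disjoint, with $|F_0|+|F_1|\le N^{0.6}$. Let $t_\sigma$ be independent and uniform on $[0,1]$, and put*
$$Z[\tau]=F_1\cup\{\sigma\notin F_0\cup F_1:t_\sigma\le\tau\}.$$
*Then w.h.p., uniformly in $F_0$ and $F_1$,*
$$\min\Big(\big|S(Z[\tfrac12])\big|,\ \big|S(Z[\tfrac12+6N^{-0.55}]^*)\big|\Big)\le N^{1-c}.$$

Section 2 collects facts on ranks of random families. Section 3 uses entropy to show that every large cycle fills out a set of small boundary. Section 4 shows that, at typical densities, the union of the cycles is either very small or most of the family, and deduces Theorem 1.2. Theorem 1.1 is proved in Section 5. Section 6 lists two open questions.

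## 2. Rank and Nullity of Random Families

We work over $\mathbb F_p$ for a fixed prime $p$, and put $\omega=1-1/p$. Constants may depend on $p$, and logarithms are natural.

### 2.1. Cycles and Duality

Let $Y\subset\binom{[j]}i$. We call its members *faces*, and their $(i-1)$-subsets *ridges*. A *cycle* in $Y$ is a chain $z$ supported on $Y$ with $\partial z=0$, and $|z|$ is the size of its support. A *circuit* is a minimal nonempty support of a cycle. Let $\nu(Y)$ be the dimension of the cycle space, and let $r(Y)=|Y|-\nu(Y)$.

Two faces of $S(Y)$ are *in series* if their coordinates are proportional on the cycle space. This is an equivalence relation. Deleting a face of $S(Y)$ lowers $\nu$ by one and removes exactly its series class from $S(Y)$.

Alexander duality [1] gives, for $Y\subset E$,
$$\nu(Y^*)=N/2-r(Y),\qquad\text{hence}\qquad \nu(Y)-\nu(Y^*)=|Y|-N/2.\tag{2.1}$$
In particular, $|S(Y^*)|$ is the number of faces whose addition raises $r(Y)$.

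Faces sharing a ridge are *adjacent*. This makes $E$ the Johnson graph, which has degree $k^2$. A cycle is *connected* if its support is connected. Circuits are connected, and each face of a cycle in $E$ has at least $k$ neighbours in the support.

A $(k+1)$-set is a *hole* of $Y\subset E$ if all its facets lie in $Y$. It is a *near-hole* if all but at most $2\sqrt k$ do.

**Lemma 2.1.** *If $z$ is a cycle in $E$ with $|z|\le k^{3/2}$, then each face of $z$ is a facet of a near-hole of $\operatorname{supp}z$.*

*Proof.* Let $\sigma$ be a face of $z$. For each $v\in\sigma$, choose $u(v)\notin\sigma$ such that $\sigma-v+u(v)$ is a face of $z$. For $v'\in\sigma-v$, the ridge $\sigma-v-v'+u(v)$ lies in a second face of $z$. Either that face is $\sigma-v'+u(v)$, or it is at distance two from $\sigma$ and determines $\{v,v'\}$. The latter happens for at most $2|z|$ ordered pairs $(v,v')$. Hence some $\sigma+u(v)$ is a near-hole. $\square$

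### 2.2. Expected Nullity

For a vector $x$ with entries in $[0,1]$, let $Z_x$ contain each face $\sigma$ independently with probability $x_\sigma$. A scalar stands for a constant vector. Put $f(x)=\mathbb E\,\nu(Z_x)$. This function is multilinear, and
$$\partial_\sigma f(x)=\mathbb P\big(r(Z_x\cup\sigma)=r(Z_x\setminus\sigma)\big),\qquad x_\sigma\,\partial_\sigma f(x)=\mathbb P(\sigma\in S(Z_x)).\tag{2.2}$$

The next lemma is a variant of the concavity of expected matroid rank found by Dughmi, Roughgarden and Yan [3].

**Lemma 2.2.** *The partial derivatives of $f$ are nondecreasing in $x$, so $f$ is supermodular. If $x_\sigma$ and $x_\sigma+h_\sigma$ lie in $[1/2,1]$ whenever $h_\sigma\neq0$, then*
$$f(x+h)\ge f(x)+\langle\nabla f(x),h\rangle-\|h\|_2^2.$$

*Proof.* Monotonicity follows from (2.2). For $\sigma\ne\sigma'$, the quantity $x_\sigma x_{\sigma'}\partial_\sigma\partial_{\sigma'}f$ is the probability that $\sigma$ and $\sigma'$ are in series in $Z_x$. Summing over the series classes $P$, we obtain
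$$h^{\mathsf T}\nabla^2f\,h=\mathbb E\sum_P\Big(\sum_{\sigma\in P}\frac{h_\sigma}{x_\sigma}\Big)^2-\sum_\sigma\mathbb P(\sigma\in S(Z_x))\frac{h_\sigma^2}{x_\sigma^2}\ge-2\|h\|_2^2.$$
The same bound holds along the segment from $x$ to $x+h$. $\square$

### 2.3. Two Rank Estimates

Linial, Newman, Peled and Rabinovich [10] proved that $r(Y)\ge(i/j)|Y|$. Hiraoka and Shirai [6] combined this inequality with integration along the random process to bound expected Betti numbers. We need a version with a boundary term.

**Lemma 2.3.** *Let $Y\subset\binom{[j]}i$ with $j\ge2$, and let $e(Y)$ count the adjacent pairs with exactly one member in $Y$. Then*
$$r(Y)\ge\frac ij|Y|+\frac{e(Y)}{j(j-1)}.$$

*Proof.* Fix vertices $v\ne v'$. Take all faces of $Y$ containing both. For each $(i-1)$-set $R$ avoiding both, also take one of $R+v$ and $R+v'$ from $Y$, if possible.

These faces are independent. Indeed, each face of the second kind has the private ridge $R$, and the remaining faces all contain $v$. Their number is $(d_v+d_{v'}+e_{vv'})/2$, where $d_v$ counts the faces of $Y$ containing $v$, and $e_{vv'}$ counts the sets $R$ with exactly one extension in $Y$. Now average over $\{v,v'\}$. $\square$

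The second estimate follows the sharp threshold argument of [8].

**Lemma 2.4.** *There are numbers $g_{j,i}\le j$ such that*
$$\mathbb E\,\nu(Z_x)\le g_{j,i}\sum_\sigma x_\sigma^2\qquad\text{for all }x\in[0,1/2]^{\binom{[j]}i},$$
*and $g_{j,i}\to0$ when $i\to\infty$ and $j/i\to2$.*

*Proof.* Let $\theta_{j,i}(\tau)$ be the derivative (2.2) at the constant vector $\tau$. Integrating along the path $\min(x,\tau)$ gives
$$\mathbb E\,\nu(Z_x)\le\sum_\sigma\int_0^{x_\sigma}\theta_{j,i}(\tau)\,d\tau.$$
So we take $g_{j,i}=\sup_{0<a\le1/2}a^{-2}\int_0^a\theta_{j,i}$. If $\sigma$ is spanned, then a given ridge of $\sigma$ lies in another chosen face. Hence $\theta_{j,i}(\tau)\le j\tau$ and $g_{j,i}\le j$.

Since $\theta_{2i,i}\le\theta_{2i+1,i}$, we may assume $j\ne2i$. Every orbit of the stabilizer of $\sigma$ on the other faces then has size at least $\min(i,j-i)$. The squared influences of an increasing event sum to at most $1/(\tau(1-\tau))$. Thus the maximal influence $\iota$ on the event in (2.2) tends to zero, uniformly for $\tau$ in compact subsets of $(0,1)$.

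On such subsets, Talagrand's theorem [18] gives $\theta'\ge c\,\theta(1-\theta)\log(1/\iota)$. Also $\int_0^1\theta=1-i/j\to1/2$. Therefore $\theta(\tau)\to0$ for each $\tau<1/2$.

Finally, the Moore–Shannon inequality $\tau(1-\tau)\theta'\ge\theta(1-\theta)$ [14] says that $\theta(1-\tau)/((1-\theta)\tau)$ is nondecreasing. Hence $\theta(\tau)=o(\tau)$ uniformly for $\tau\le1/4$, and the claim follows. $\square$

### 2.4. Sets with Small Boundary

For $X\subset E$, put $b(X)=e(X)/k^2$. The random walk on $E$ has eigenvalues $1-a(n+1-a)/k^2$ with multiplicities $\binom na-\binom n{a-1}$, for $0\le a\le k$ [2].

Given $\rho\in(0,1)$, let $\Pi$ be the projection onto the eigenspaces with $a\le\rho k$. Its rank is $D=\binom n{\lfloor\rho k\rfloor}$. For any fixed $\alpha>0$, we have $D\le N^\alpha$ when $\rho$ is small enough. Transitivity and the eigenvalue formula give
$$|\Pi(\sigma,\sigma')|\le D/N,\qquad\|1_X-\Pi1_X\|_2^2\le b(X)/\rho.\tag{2.3}$$

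## 3. Structure of Large Cycles

### 3.1. Saturated Cycles

**Definition 3.1.** A cycle $z$ is *$\varepsilon$-saturated* if some $X\subset E$ satisfies
$$|\operatorname{supp}z\setminus X|\le\varepsilon|z|,\qquad |X|\le(2/\omega+\varepsilon)|z|,\qquad b(X)\le\varepsilon|z|.$$

The density $\omega/2$ is that of a uniformly random vector on a random half of $X$.

**Proposition 3.2.** *For every $\varepsilon>0$ there is $c>0$ such that the following holds for large $k$. If $m\ge N^{1-c}$, the probability that $Z_{1/2}$ contains a cycle of size $m$ that is not $\varepsilon$-saturated is at most $e^{-cm}$. If only connected cycles are counted, the same bound holds for all $m\ge k^{3/2}$.*

We first place cycles in containers, in the manner of Sapozhenko [17].

**Lemma 3.3.** *Each cycle of size $m$ lies in a member of a family of $\exp O((m/k)\log(eNk/m))$ sets, each of size at most $mk^4$. For connected cycles, $\exp O(k+(m/k)\log k)$ sets suffice.*

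*Proof.* In the graph induced on the support, choose a maximal set of faces at mutual distance at least three. Their neighbourhoods are disjoint, so there are at most $m/k$ of them. The container is the union of the balls of radius two around them in $E$. If the cycle is connected, the chosen set is connected in the fifth power of the Johnson graph. That graph has at most $N(ek^{11})^d$ connected sets of size $d$. $\square$

### 3.2. Two Entropy Inequalities

We write $\mathsf H$, $\mathsf I$ and $\mathsf D$ for entropy, mutual information and relative entropy. We repeatedly use the variational inequality
$$\mathbb E_PF\le\mathsf D(P\|P')+\log\mathbb E_{P'}e^F.\tag{3.1}$$
The interpolation step in the next proof is due to Samorodnitsky [16]; see also [5].

**Lemma 3.4.** *Let $z$ be a random chain, and let $\mu=\bigotimes\mu_\sigma$ be a product measure on chains. Put*
$$\alpha_\sigma=\max_{a\ne0}\sum_{a'\in\mathbb F_p}\sqrt{\mu_\sigma(a')\mu_\sigma(a'+a)},\qquad x_\sigma=x(\mu_\sigma)=\log_p\big(1+(p-1)\alpha_\sigma\big).$$
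*Then $\mathsf H(z\mid\partial z)\le2\mathsf D(z\|\mu)+2\log p\cdot\mathbb E\,\nu(Z_x)$.*

*Proof.* Let $y$ range over all cycles. Nonnegativity of relative entropy and (3.1) give
$$\mathsf H(z\mid\partial z)\le\mathbb E\log\sum_y\frac{\mu(z+y)}{\mu(z)}\le2\,\mathbb E\log\sum_y\sqrt{\frac{\mu(z+y)}{\mu(z)}}\le2\mathsf D(z\|\mu)+2\log\sum_y\prod_{\sigma\in\operatorname{supp}y}\alpha_\sigma.$$
The last sum equals $\mathbb E\,p^{\nu(Z_\alpha)}$.

Now move the coordinates, one at a time, from the expectation inside the logarithm to an expectation outside it. Including $\sigma$ multiplies the remaining inner expectation by $e^a$, for some $a\in[0,\log p]$. Convexity gives $\log(1-\alpha_\sigma+\alpha_\sigma e^a)\le x_\sigma a$. Hence $\log\mathbb E\,p^{\nu(Z_\alpha)}\le\log p\cdot\mathbb E\,\nu(Z_x)$. $\square$

**Lemma 3.5.** *Let $Z$ be a uniform subset of a family $Y$, and let $z$ be uniform in $\mathbb F_p^Z$. For every integer $\ell\ge1$,*
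$$r(Y)\le(\tfrac12+2^{1-\ell})|Y|+3\ell^2\,\mathsf I(Z;\partial z).$$

*Proof.* Put $s=\partial z$, $I=\mathsf I(Z;s)$ and $\bar r=\mathbb E\,r(Z)\le|Y|/2$. Let $Z^1,\dots,Z^\ell$ be conditionally independent copies of $Z$ given $s$. Let $L$ be the intersection of the spaces $\partial\mathbb F_p^{Z^a}$. Since $s\in L$,
$$\log p\cdot\mathbb E\dim L\ge\mathsf H(s\mid Z^1,\dots,Z^\ell)\ge\mathsf H(s)-\ell I\ge\bar r\log p-\ell I.$$
Consequently
$$\mathbb E\,r\Big(\bigcup_a Z^a\Big)\le\ell\bar r-(\ell-1)\mathbb E\dim L\le\bar r+\ell^2I/\log p.$$
The tuple $(Z^a)$ has relative entropy at most $\ell I$ with respect to independent uniform sets. So (3.1) gives $\mathbb E|Y\setminus\bigcup Z^a|\le\ell I+2^{1-\ell}|Y|$. Adding the last two bounds proves the lemma. $\square$

### 3.3. Proof of Proposition 3.2

Suppose the proposition fails for some $\varepsilon$. Along a subsequence, the bad event then has probability $e^{-o(m)}$, where either $m\ge N^{1-o(1)}$, or the cycles are connected and $m\ge k^{3/2}$.

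In both cases Lemma 3.3 gives $e^{o(m)}$ containers. Hence there is a fixed set $W$, with $|W|\le mk^4$, such that $Z=Z_{1/2}\cap W$ contains a bad cycle with probability $e^{-o(m)}$. Condition on this event and choose a bad cycle $z$.

Write $Z_\sigma$ for the indicator of $\sigma\in Z$, and put $\xi_\sigma=(Z_\sigma,z_\sigma)$. These variables are zero outside $W$. We have
$$\mathsf H(Z)=|W|\log2-o(m),\qquad\sum_\sigma\mathsf H(z_\sigma)=O(m\log k).\tag{3.2}$$

**Step 1: Cells.** Fix $i\ge2$, and label the vertices by $1,\dots,n$ in an independent uniformly random order. Write each face as $\sigma=I\cup A$, where $I$ consists of its $i$ smallest vertices. Put $j=\min A-1$. The *cell* of $\sigma$ is
$$Q_\sigma=\Big\{I'\cup A:I'\in\binom{[j]}i\Big\}.$$
The cells partition $E$, and we identify each with $\binom{[j]}i$. We write $\mathbf E$ for expectation over the labelling.

The law of $j$ does not depend on $\sigma$, since $j+1$ is the position of the $(i+1)$-st vertex of $\sigma$. It has exponential tails uniformly in $k$. Its limit is a negative binomial law with mean $2i+1$ and variance $2i+2$. Lemma 2.4 therefore gives
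$$\gamma_i:=\limsup_{k\to\infty}\mathbf E\,g_{j,i}\longrightarrow0\qquad(i\to\infty).$$
Call a cell *small* if $j\le(\log\log k)^2$. The cell of a given face is small with probability $1-o(1/\log k)$.

**Step 2: Pinning.** We adapt the pinning method of Montanari [13] and Raghavendra and Tan [15]. Let $T$ contain each face of $E$ independently with probability $\zeta=(\log k)^{-2}$.

The expected value of $\sum_\sigma\mathsf I(\xi_\sigma;\xi_{T\setminus\sigma})$ is nondecreasing in the density of $T$. Its integral over all densities is $\sum_\sigma\mathsf H(\xi_\sigma)-\mathsf H(\xi)$. By (3.2),
$$\mathbb E_T\sum_\sigma\mathsf I(\xi_\sigma;\xi_{T\setminus\sigma})=O(m\log k).\tag{3.3}$$

Condition on $j\le(\log\log k)^2$. The cell $Q_\sigma$ is specified by a uniform $i$-subset of $\sigma$ and a uniform $(j-i)$-subset of its complement. We may generate it by choosing $L=\lfloor k/j\rfloor$ disjoint such specifications and then selecting one at random. The corresponding cells $Q^1,\dots,Q^L$ meet only in $\sigma$. Given them, $(T\cup Q_\sigma)\setminus\sigma$ has density
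$$\frac1L\sum_{a=1}^L\zeta^{1-|Q^a|}\,1\{Q^a\setminus\sigma\subset T\}$$
with respect to $T\setminus\sigma$.

Here $\zeta^{-|Q^a|}=k^{o(1)}$. By Chernoff's bound, the density exceeds $1+k^{-1/4}$ with probability at most $\exp(-k^{1/2-o(1)})$. The chain rule and (3.3) now give
$$\mathbb E_T\mathbf E\sum_{\sigma:\,Q_\sigma\text{ small}}\mathsf I(\xi_\sigma;\xi_{Q_\sigma\setminus\sigma}\mid\xi_{T\setminus\sigma})=O(mk^{-1/4}\log k).$$
We also have $\mathbb E_T\mathsf H(z_T)=O(\zeta m\log k)=o(m)$ and $\mathbb E|\operatorname{supp}z\cap T|=o(m)$.

By Markov's inequality and a diagonal argument in $i$, we can fix $T$ and $\xi_T$ with the properties below. We condition on these values, replace $W$ by $W\setminus T$, and restrict $Z$ and $z$ to the new $W$. Then:

* $\mathsf H(Z)=|W|\log2-o(m)$, and the second bound in (3.2) still holds;
* $\partial z$ and $|z|=m-o(m)$ are deterministic;
* for every fixed $i$,
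$$\mathbf E\sum_{Q\text{ small}}\Big(\sum_{\sigma\in Q}\mathsf H(\xi_\sigma)-\mathsf H(\xi_Q)\Big)=O(mk^{-1/5}).$$

Put $\pi_\sigma=\mathbb P(Z_\sigma=1)$. Let $\mu_\sigma$ be the law of $z_\sigma$ given $Z_\sigma=1$, taken to be the point mass at $0$ if $\pi_\sigma=0$. Put $a_\sigma=1-\mu_\sigma(0)$.

Let $\tilde P$ be the product law in which, for $\sigma\in W$, the bit $Z_\sigma$ is fair and $z_\sigma$ has the same conditional law given $Z_\sigma$. Put $\kappa_Q=\mathsf D(\xi_Q\|\tilde P_Q)$. Small cells have size $k^{o(1)}$, and $\mathbf E|Q_\sigma|=O_i(1)$. Hence the properties above imply
$$\mathbf E\sum_{Q\text{ small}}|Q|\kappa_Q=o(m),\qquad\sum_{\sigma\in W}(\pi_\sigma-\tfrac12)^2=o(m),\qquad\sum_\sigma a_\sigma=2m+o(m).\tag{3.4}$$
The last estimate follows from $\sum\pi_\sigma a_\sigma=|z|$ and Cauchy–Schwarz.

**Step 3: The values are zero or uniform.** Let $s_Q$ be the boundary of $z_Q$, computed in $\binom{[j]}i$. Consider the coefficient of $\partial z$ at $R\cup A$, where $R\in\binom{[j]}{i-1}$. It equals $\pm s_Q(R)$ plus contributions from faces $R\cup A\cup v$ with $v>\min A$. These faces lie in cells with larger $j$.

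Thus, if the cells are listed by decreasing $j$, the earlier cells determine $s_Q$. The chain rule gives $\mathsf H(Z)\le\sum_Q\mathsf H(\xi_Q\mid s_Q)$, and so
$$\sum_Q\mathsf I(Z_Q;s_Q)\le\sum_Q\mathsf H(z_Q\mid Z_Q,s_Q)+o(m).\tag{3.5}$$

Let $\delta_\sigma$ be the total variation distance between $\mu_\sigma$ and the uniform law. Put $\eta_\sigma=c_0\delta_\sigma^2$, where $c_0=c_0(p)$ is small. Form $Z^+$ by adding each $\sigma\in W$ to $Z$ independently with probability $\eta_\sigma$. Under $\tilde P$, the law of $z_\sigma$ given $Z^+_\sigma=1$ is
$$\mu^+_\sigma=\frac{\mu_\sigma+\eta_\sigma1_{\{0\}}}{1+\eta_\sigma}.$$
Every nonzero element generates $\mathbb F_p$. In the notation of Lemma 3.4, it follows that $1-x(\mu_\sigma^+)\ge c_1\delta_\sigma^2$, with $c_1>0$ independent of small $c_0$. Also $x(\mu_\sigma^+)=O(\sqrt{a_\sigma})$. Taking $c_0\le c_1$, we obtain
$$y_\sigma:=\tfrac12(1+\eta_\sigma)\,x(\mu^+_\sigma)\le\tfrac12,\qquad y_\sigma^2=O(a_\sigma).$$

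Apply Lemma 3.4 in a small cell, conditionally on $Z_Q^+$. The relative entropy term averages to at most $\kappa_Q$. The expected nullity is a function $\Phi(Z^+_Q)\in[0,|Q|]$ whose mean under $\tilde P$ is $\mathbb E\,\nu(Z_y\cap Q)$. Applying (3.1) to $\Phi/|Q|$ gives $\mathbb E\Phi\le|Q|\kappa_Q+2\mathbb E_{\tilde P}\Phi$. Lemma 2.4 then yields
$$\mathsf H(z_Q\mid Z^+_Q,s_Q)\le C|Q|\kappa_Q+Cg_{j,i}\sum_{\sigma\in Q}a_\sigma.$$
In the other cells we use the bound $\sum_{\sigma\in Q}\mathsf H(z_\sigma)$, whose expected total is $o(m)$. Therefore
$$\mathbf E\sum_Q\mathsf H(z_Q\mid Z^+_Q,s_Q)\le C\gamma_im+o(m),\tag{3.6}$$
with $C$ independent of $i$.

The set $Z^+$ is obtained from $Z$ by independent noise, so $\mathsf H(z_Q\mid Z_Q,s_Q)\le\mathsf H(z_Q\mid Z_Q^+,s_Q)$. By (3.5),
$$\mathbf E\sum_Q\mathsf I(Z_Q;s_Q)\le C\gamma_im+o(m).\tag{3.7}$$
For the same reason,
$$\mathsf I(Z_Q;s_Q)\ge\mathsf I(Z_Q;s_Q\mid Z^+_Q)\ge\mathsf I(Z_Q;z_Q\mid Z^+_Q)-\mathsf H(z_Q\mid Z^+_Q,s_Q).$$
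Subadditivity of entropy gives
$$\mathsf I(Z_Q;z_Q\mid Z_Q^+)\ge\sum_{\sigma\in Q}\mathsf I(Z_\sigma;z_\sigma\mid Z^+_\sigma)-\kappa_Q\ge\sum_{\sigma\in Q}\pi_\sigma(1-\pi_\sigma)a_\sigma\eta_\sigma-\kappa_Q.$$
The last inequality holds because $z_\sigma\ne0$ forces $Z_\sigma=1$, whereas $\mathbb P(Z_\sigma=0\mid Z^+_\sigma=1)\ge(1-\pi_\sigma)\eta_\sigma$.

Sum over the small cells, and use (3.4), (3.6) and (3.7). We get $\sum a_\sigma\delta_\sigma^2\le C'\gamma_im+o(m)$. The left side does not depend on $i$, so it is $o(m)$.

Put $X=\{\sigma\in W:\delta_\sigma\le1/4\}$. On $X$ we have $a_\sigma\ge1/4$. Together with (3.4), this gives
$$\sum_{\sigma\notin X}a_\sigma=o(m),\qquad\sum_{\sigma\in X}\delta_\sigma=o(m),\qquad|X|=2m/\omega+o(m).\tag{3.8}$$

**Step 4: The boundary of $X$.** Fix $i$ again, and consider the $O(m)$ cells with $j\le3i$ that meet $X$. In each of them, compare $\xi_Q$ with the following model: $Z$ is a uniform subset of $Q\cap W$, and $z$ is uniform on $Z\cap X$ and zero elsewhere.

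By Pinsker's inequality, (3.4) and (3.8), the total variation distances have expected sum $o(m)$. The cells have bounded size, so mutual information is uniformly continuous on their laws. Hence (3.7) also holds for the model laws, summed over these cells.

Apply Lemmas 2.3 and 3.5 to $X\cap Q$ inside each cell. This gives
$$\mathbf E\sum_{Q:\,j\le3i}\frac{e(X\cap Q)}{j(j-1)}\le\Big(\mathbf E\big|\tfrac12-\tfrac ij\big|+2^{1-\ell}\Big)|X|+3\ell^2C\gamma_im+o(m).$$
Given $j$, each neighbour of $\sigma$ lies in $Q_\sigma$ with probability $i(j-i)/k^2$. So the left side equals
$$b(X)\;\mathbf E\Big[\frac{i(j-i)}{j(j-1)}\,1\{j\le3i\}\Big].$$
This expectation tends to $1/4$ as $k\to\infty$ and then $i\to\infty$. Letting finally $\ell\to\infty$, we obtain $b(X)=o(m)$.

By (3.8), the original cycle is therefore $\varepsilon$-saturated with positive probability. This contradicts its choice. $\square$

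Given $\varepsilon$, fix $c=c(\varepsilon)\le10^{-3}$ as in Proposition 3.2. Call a family *$\varepsilon$-tame* if all its cycles of size at least $N^{1-c}$ are $\varepsilon$-saturated. Subfamilies of tame families are tame.

**Corollary 3.6.**

1. *A random family whose law has relative entropy at most $N^{0.9}$ with respect to $Z_{1/2}$ is $\varepsilon$-tame w.h.p.*
2. *For every $\alpha>0$ there is $c'>0$ such that, for large $k$ and $k^{3/2}\le m\le N^{1-\alpha}$, the probability that $Z_{1/2}$ contains a connected cycle of size $m$ is at most $e^{-c'm}$.*

*Proof.* Part 1 follows from (3.1). For part 2, choose $\rho$ with $D\le N^{\alpha/2}$. By (2.3), every $X$ with $|X|\le5N^{1-\alpha}$ satisfies $b(X)\ge(1-o(1))\rho|X|$. So no cycle in the given range is $(\rho/4)$-saturated. $\square$

## 4. Support of the Cycle Space

From now on, fix $\rho$ with $D\le N^{0.001}$. Take a $1$-net of the ball of radius $\sqrt N$ in the range of $\Pi$. Let $\mathcal X$ consist of $\emptyset$ and the sets $\{g\ge1/2\}$, for $g$ in the net. Then $\log|\mathcal X|\le N^{0.002}$. By (2.3), every $X\subset E$ differs from a member of $\mathcal X$ in $O(b(X)+1)$ faces.

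### 4.1. The Support at a Typical Density

**Lemma 4.1.** *For every $\varepsilon>0$ there is $\varepsilon_1>0$ such that the following holds for large $k$, with $c=c(\varepsilon_1)$. Let $F\subset E$ with $|F|\le N^{0.6}$, let $x\in[0,1]^{E\setminus F}$, and let $0<w<1/10$ satisfy*
$$wN+\sum_\sigma x_\sigma(1-x_\sigma)\le w^2N^{1.98}.\tag{4.1}$$
*Couple the sets $Z(s)=F\cup Z_{e^{-s}x}$ by deleting faces outside $F$ at rate one, and put $S_s=S(Z(s))\setminus F$. Then some $s\in[w,2w]$ has the following properties, where $\phi_\sigma=\mathbb P(\sigma\in S_s)$ and $M=\mathbb E|S_s|$.*

1. *$\operatorname{Var}|S_s|=O(N^{1.995})$.*
2. *If $M\ge4N^{1-c}$ and $Z(0)$ is $\varepsilon_1$-tame with probability at least $1/2$, then some $X\in\mathcal X$ satisfies*
$$\sum_{\sigma\notin X}\phi_\sigma\le\varepsilon M,\qquad|X|\le(2+\varepsilon)M,\qquad b(X)\le\varepsilon M.\tag{4.2}$$

*Proof.* With $P$ ranging over the series classes of $Z(s)$, we have
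$$-\frac d{ds}\mathbb E\,\nu(Z(s))=\mathbb E|S_s|,\qquad-\frac d{ds}\mathbb E|S_s|=\mathbb E\sum_P|P\setminus F|^2.$$
Put $\delta=wN^{-0.005}$. By (4.1), $1/w\le N^{0.98}$. Averaging over $[w,2w]$, we find $s$ with
$$\mathbb E\sum_P|P\setminus F|^2=O(N^{1.98}),\qquad\mathbb E|S_s|-\mathbb E|S_{s+\delta}|=O(N^{0.995}).\tag{4.3}$$

Consider
$$A=\frac{\mathbb E[\nu(Z(s))-\nu(Z(s+\delta))\mid Z(s)]}{1-e^{-\delta}}.$$
Only deletions from $S_s$ can lower the nullity, so $A\le|S_s|$. Integrating the first derivative formula gives $\mathbb EA\ge\mathbb E|S_{s+\delta}|$. The Efron–Stein inequality and (4.1) give $\operatorname{Var}A=O(w^2N^{1.98}/\delta^2)=O(N^{1.99})$. Hence $\mathbb E\big||S_s|-M\big|=O(N^{0.995})$, which proves part 1.

For part 2, let $z$ be uniform in the cycle space of $Z(s)$, and put
$$v=1_{\operatorname{supp}z\setminus F}-\omega\phi.$$
This vector has mean zero. Given $Z(s)$, two support indicators are identical if the faces are in series, and are independent otherwise. The events $\{\sigma\in S_s\}$ are increasing, so they are positively correlated by Harris's inequality [4].

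Thus all covariances of $v$ are nonnegative. By part 1 and (4.3), their sum is $O(N^{1.995})$. By (2.3), $\mathbb E\|\Pi v\|_2^2=O(N^{0.996})$. Since $M\ge N^{0.999}$, some outcome has $z$ $\varepsilon_1$-saturated and
$$|z|=(\omega+o(1))M,\qquad\|\Pi v\|_2^2=o(M),\qquad\|v\|_2^2\le2M.$$

Let $X$ witness the saturation. Then $|X|\le(2+2\varepsilon_1)M$ and $b(X)\le\varepsilon_1M$. Splitting $1_X$ by $\Pi$ gives
$$|\langle1_X,v\rangle|\le o(M)+\sqrt{2\varepsilon_1/\rho}\,M.$$
So $\sum_{\sigma\in X}\phi_\sigma\ge(1-O(\sqrt{\varepsilon_1}))M$. Replace $X$ by a nearby member of $\mathcal X$, and take $\varepsilon_1$ small. $\square$

**Corollary 4.2.** *We have $f(1/2)=O(N^{0.55})$.*

*Proof.* Apply Lemma 4.1 with $F=\emptyset$, $x=1/2$, $w=N^{-0.45}$ and $\varepsilon=1/10$. By (2.1), $f(\tau)-f(1-\tau)=(\tau-\frac12)N$, so $\partial_\sigma f(1/2)=1/2$. Hence $\phi$ is a constant that is at most $1/4$.

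Condition (4.2) would give $0.9N\le|X|\le2.1N/4$, which is impossible. So $M<4N^{1-c}$, and w.h.p. $|S_s|\le N^{1-c/2}$. By Corollary 3.6, w.h.p. all circuits of $Z(s)$ then have size at most $k^{3/2}$.

The expected number of near-holes is at most $N2^{-k+o(k)}$. Lemma 2.1 gives $\nu(Z(s))\le N^{0.51}$ w.h.p. Its variance is at most $N$, so its mean is $O(N^{0.51})$. Undoing the deletions adds at most $wN$. $\square$

### 4.2. Defect of a Set

For $X\subset E$ and small $t>0$, let $x^{t,X}$ equal $\frac12+t$ on $X$ and $\frac12-t$ elsewhere. Define the *defect*
$$d_t(X)=\frac{f(1/2)+t|X|-f(x^{t,X})}{tN}.$$
By (2.2), it is nonnegative. By Lemma 2.2, it is submodular. Hence
$$\max\big(d_t(X\cup X'),\,d_t(X\cap X')\big)\le d_t(X)+d_t(X').\tag{4.4}$$
It is also invariant under permutations of the vertices. We show that the sets in Lemma 4.1 have small defect, and then that such sets must cover most of $E$.

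Put $w=N^{-0.55}$ and $\lambda=N^{-0.2}$. Let $N^{-0.3}\le t'\le N^{-0.25}$ and $N^{-0.4}\le t\le t'$. Let $F_0,F_1$ be as in Theorem 1.2. Let $y$ equal $0$ on $F_0$, equal $1$ on $F_1$, and lie within $t$ of $1/2$ elsewhere.

We generate $Z_y$ in two stages. First let $Y$ contain each $\sigma\notin F_1$ independently with probability $y_\sigma/(1-\lambda)$. Given $Y$, apply Lemma 4.1 with $F=F_1$ and $x=(1-\lambda)1_Y$; condition (4.1) holds. Unconditionally, $Z(0)$ has the law of $Z_y$. The quantities $s$, $\phi$ and $M$ now depend on $Y$.

**Lemma 4.3.** *Fix $\varepsilon\in(0,1/50)$. W.h.p. over $Y$, uniformly in the parameters, either $M<4N^{1-c}$, or some $X\in\mathcal X$ satisfies (4.2) and*
$$d_{t'}(X)\le6\varepsilon M/N+O(t/t').$$
*The implied constant is absolute.*

*Proof.* The law of $F_1\cup Y$ has relative entropy $O(N^{0.6})$ with respect to $Z_{1/2}$, so this family is tame w.h.p. Suppose that $M\ge4N^{1-c}$, and take $X$ from Lemma 4.1.

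Let $h^X$ equal $2t'$ on $Y\cap X$, equal $-2t'$ on $Y\setminus X$, and vanish elsewhere. Keep the coordinates in $F_1$ equal to $1$. On $Y$ we have $\partial_\sigma f(e^{-s}x)=e^s\phi_\sigma/(1-\lambda)$. Lemma 2.2 and (4.2) give
$$f(x+h^X)\ge f(e^{-s}x+h^X)\ge2t'(1-2\varepsilon)M-4t'^2N\ge t'|X|-5\varepsilon t'M-4t'^2N.$$

For each fixed $X\in\mathcal X$, the quantity $f(x+h^X)$ changes by at most one when a face is added to $Y$. By multilinearity, its mean is $f(\mathbb E(x+h^X))$. Moreover,
$$\|\mathbb E(x+h^X)-x^{t',X}\|_1=O(tN+\lambda t'N).$$
By the bounded differences inequality, w.h.p. the deviation from the mean is at most $N^{0.6}$ for all $X\in\mathcal X$ at once. Corollary 4.2 now gives
$$d_{t'}(X)\le5\varepsilon M/N+O(t/t'+N^{-0.1}).$$
This suffices, since $M\ge N^{0.999}$. $\square$

**Lemma 4.4.** *For each $\varepsilon\in(0,1/50)$ there is $K$ such that the following holds for large $k$. If $N^{-0.3}\le t\le N^{-0.26}$ and $X\subset E$, then some $X'\subset E$ satisfies*
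$$|X\triangle X'|\le8(d_t(X)+\varepsilon)N,\qquad d_{Kt}(X')\le7\varepsilon,\qquad b(X')\le\varepsilon N.$$

*Proof.* Use the two-stage construction with $y=x^{t,X}$, $F_0=F_1=\emptyset$ and $t'=Kt$. Put $d=d_t(X)$ and $y'=e^{-2w}y$.

We have $f(y+t1_{E\setminus X})\le f(1/2)+t|X|$ and $f(y'-t1_X)\le f(1/2)$. Since the derivatives of $f$ are monotone, and $w=o(t)$,
$$\sum_{\sigma\notin X}\partial_\sigma f(y)\le dN,\qquad\sum_{\sigma\in X}\big(1-\partial_\sigma f(y')\big)\le dN+o(N).$$
It follows that
$$\mathbb E\big[|S_0\setminus X|+|(Y\cap X)\setminus S_{2w}|\big]\le2dN+o(N).$$
Now $S_{2w}\subset S_s\subset S_0\subset Y$. By Markov's inequality, with probability at least $1/2$ over $Y$,
$$\|\phi-1_{Y\cap X}\|_1\le4dN+o(N).$$

Also, w.h.p. $|Y\cap A|=|A|/2+o(N)$ for all sets $A=X'$ and $A=X\triangle X'$ with $X'\in\mathcal X$. Fix $Y$ having these properties and that of Lemma 4.3.

Let $X'$ be the set supplied by Lemma 4.3, or $\emptyset$ if $M<4N^{1-c}$. In both cases $\|\phi-1_{Y\cap X'}\|_1\le3\varepsilon N$. The triangle inequality gives the first claim. The other two follow from Lemma 4.3 for large $K$, or from Corollary 4.2 if $X'=\emptyset$. $\square$

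**Proposition 4.5.** *There is $\varepsilon_0>0$ such that, for large $k$ and $t=N^{-0.3}$, every $X\subset E$ with $0<|X|\le0.9N$ satisfies $d_t(X)>\varepsilon_0|X|/N$.*

*Proof.* We consider random sets whose laws are invariant under permutations of the vertices. For such a set $A$, put
$$\theta=\mathbb P(\sigma\in A),\qquad q(h)=\mathbb P(\sigma\in A,\ \sigma'\notin A),\qquad R(h)=\frac{q(h)}{\theta(1-\theta)},$$
where $\sigma$ and $\sigma'$ are at distance $h$. The function $q$ is subadditive, and $q(1)=\mathbb E\,b(A)/N$. Call $A$ a *$(t,h)$-witness* if
$$\theta\in[1/5,4/5],\qquad q(h)\ge1/20,\qquad\mathbb E\,d_t(A)\le7\varepsilon_0.$$

Suppose that $X$ violates the claim. A uniformly permuted copy of $X$ has $R(h)\ge1$ for some $h$, by averaging over $\sigma'$. This inequality is preserved by unions and intersections of independent copies. A union of at most $N/|X|$ copies, or an intersection of at most four, has density in $[1/4,3/4]$. By (4.4), it is an $(N^{-0.3},h)$-witness.

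We next turn a $(t,h)$-witness into a $(Kt,h')$-witness with $h'\le\lceil h/2\rceil$. By subadditivity, some such $h'$ has $R(h')\ge1/10$.

Take two independent copies of the witness. Intersect them if $\theta\ge1/2$, and otherwise take their union. The new density lies in $[1/4,3/4]$. With $\vartheta=\max(\theta,1-\theta)$, the value $R=R(h')$ becomes
$$R\Big(1+(1-R)\frac{1-\vartheta}{1+\vartheta}\Big).$$
This multiplies $R$ by at least $19/18$ while $R\le1/2$, and it preserves the property $R\ge1/2$. After a bounded number of repetitions, we have
$$\theta\in[1/4,3/4],\qquad q(h')\ge3/32,\qquad\mathbb E\,d_t\le C_1\varepsilon_0,$$
with $C_1$ absolute.

Choose $\varepsilon_0$ so that $8(C_1+1)\varepsilon_0\le1/100$. Apply Lemma 4.4 with $\varepsilon=\varepsilon_0$ to each outcome, and then permute the vertices at random. This changes $\theta$ by at most $1/100$ and $q(h')$ by at most $1/50$. The result is a $(Kt,h')$-witness that also satisfies $q(1)\le\varepsilon_0$.

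After $O(\log k)$ rounds we reach $h'=1$. Throughout, $t\le N^{-0.3}k^{O(1)}\le N^{-0.26}$. We conclude that $1/20\le q(1)\le\varepsilon_0$, a contradiction. $\square$

### 4.3. Proof of Theorem 1.2

Fix $\varepsilon<\min(\varepsilon_0/8,1/50)$, and let $|\tau-\frac12|\le10w$. Apply Lemma 4.3 to the law of $Z[\tau+2w]$, with $t=N^{-0.4}$ and $t'=N^{-0.3}$.

If $M<4N^{1-c}$, then $|S_s|\le N^{1-c/2}/2$ w.h.p. Otherwise, (4.2) gives $|X|\ge(1-\varepsilon)M$, so $d_{t'}(X)\le8\varepsilon|X|/N$. Proposition 4.5 forces $|X|>0.9N$. Then $M\ge0.445N$, and Lemma 4.1 gives $|S_s|\ge0.44N$ w.h.p.

Since $e^{-2w}(\tau+2w)\ge\tau$, monotonicity shows that w.h.p.
$$|S(Z[\tau])|\le N^{1-c/2}\qquad\text{or}\qquad|S(Z[\tau+2w])|\ge0.44N.\tag{4.5}$$
The process $Z[1-\tau]^*$ is of the same type, so it also satisfies (4.5). It remains to rule out the event
$$|S(Z[\tfrac12+2w])|\ge0.44N\qquad\text{and}\qquad|S(Z[\tfrac12+4w]^*)|\ge0.44N.\tag{4.6}$$

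Consider the roughly $2wN$ faces born in $[\frac12+2w,\frac12+4w]$. Throughout this interval, w.h.p. $|Z[\tau]|=(\frac12+o(1))N$.

Expose these faces forwards in time. While $|S(Z[\tau]^*)|\ge0.44N$, each birth raises the rank with conditional probability at least $0.87$. Alternatively, expose them backwards. While $|S(Z[\tau])|\ge0.44N$, each deletion lowers the nullity with conditional probability at least $0.87$.

On (4.6), both conditions hold throughout the interval. By Azuma's inequality, outside an event of probability $o(1)$, at least $4/5$ of the births then raise the rank and at least $4/5$ raise the nullity. This is impossible, and the theorem follows with exponent $c/2$. $\square$

## 5. The Uniform Random Complex

### 5.1. Exceptional Faces

The Alexander dual $\Delta^*=\{[n]\setminus\sigma:\sigma\notin\Delta\}$ is again uniform. Put $Z=\Delta\cap E$, so that $Z^*=\Delta^*\cap E$. Let $B$ and $B^*$ be the families of $(k+1)$-sets in $\Delta$ and $\Delta^*$.

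We condition on the event that both complexes satisfy the conclusion of Korshunov's theorem. Then $(B,Z,B^*)$ determines $\Delta$.

Let $F_1$ be the set of facets of members of $B$, and let $F_0$ be the set of complements of facets of members of $B^*$. Given $(B,B^*)$, the family $Z$ is uniform subject to $F_1\subset Z\subset E\setminus F_0$. So it has the law of $Z[\frac12]$ in Theorem 1.2.

**Lemma 5.1.** *For every family $\mathcal U$ of $(k+1)$-sets, $\mathbb P(\mathcal U\subset B)\le2^{-k|\mathcal U|}$. In particular, w.h.p. $|F_0|+|F_1|=O(k^22^k)$.*

*Proof.* An admissible pair $(B,B^*)$ has weight $2^{N-|F_0|-|F_1|}$. Removing a component of $B$ keeps the pair admissible. It multiplies the weight by $2^{k+1}$ for a singleton and by $2^{2k+1}$ for a pair. So the probability of any prescribed components is at most the product of the reciprocals of these factors.

An isolated member of $\mathcal U$ is either a component of $B$ or has one of at most $k^2$ partners. The claim follows from $2^{-k-1}+k^22^{-2k-1}\le2^{-k}$. $\square$

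Call two near-holes of $Z$ *linked* if they have equal or adjacent facets. A *cluster* is a connected component of this relation.

**Lemma 5.2.** *Fix $\alpha>0$. The following hold w.h.p.*

1. *Every cluster has at most two members, and at most $2^{o(k)}$ clusters have two.*
2. *$Z$ has no circuit of size between $k^{3/2}$ and $N^{1-\alpha}$.*
3. *Both $|B|$ and the number of holes of $Z$ outside $B$ are $h_n+O(2^{2k/3})$.*

*Proof.* Couple $Z\subset Z'\cup F_1$, where $Z'$ has the law of $Z_{1/2}$ and is independent of $B$.

(1) Let $\mathcal R$ be a set of facets of $\ell\le3$ given $(k+1)$-sets. Expanding the product and using Lemma 5.1, we get
$$\mathbb P(\mathcal R\subset Z)\le2^{-|\mathcal R|}\,\mathbb E\prod_{U\in B}2^{|\partial U\cap\mathcal R|}\le2^{-|\mathcal R|}\prod_U\Big(1+2^{-k}\big(2^{|\partial U\cap\mathcal R|}-1\big)\Big)=O(2^{-|\mathcal R|}).$$
Here $\partial U$ denotes the set of facets of $U$, and we used that two $(k+1)$-sets share at most one facet. So the expected number of connected $\ell$-tuples of near-holes is at most $N2^{-\ell k+o(k)}$. Apply this with $\ell=2$ and $\ell=3$.

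(2) Let $W$ be a container from Lemma 3.3 for connected cycles of size $m\ge k^{3/2}$. At most $mk^5$ sets of size $k+1$ have a facet in $W$. By Lemma 5.1, the probability that at least $mk^{-5/4}$ of them belong to $B$ is at most $2^{-mk^{-1/4}/2}$. A union bound shows that w.h.p. $|W\cap F_1|\le2mk^{-1/4}$ for all $m$ and $W$.

Fix such a $B$. On $W$, the family $Z'\cup F_1$ has density at most $2^{|W\cap F_1|}=e^{o(m)}$ with respect to $Z'$. By Corollary 3.6, it contains a connected cycle of size $m$ in $W$ with probability at most $e^{-c'm+o(m)}$. Sum over $W$ and $m$.

(3) Given $(B,B^*)$, count the holes with no facet in $F_0\cup F_1$. W.h.p. this count has conditional mean $h_n-O(k^3)$ and conditional variance $O(h_n)$. Every other hole outside $B$ is linked to a member of $B$, so there are at most $2^{o(k)}$ of them. This proves the estimate for holes outside $B$.

Next, condition only on the event that $\Delta$ and $\Delta^*$ have no faces with more than $k+1$ vertices. This changes the law by $o(1)$ in total variation. Given $Z$, each hole then belongs to $B$ independently with probability $1/2$. The estimate for $|B|$ follows. $\square$

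### 5.2. Proof of Theorem 1.1

Every member of $B$ has a facet that lies in no other member. Hence the boundary map is injective on $B$, over every coefficient ring. Together with Alexander duality, this shows that the reduced homology vanishes outside degrees $k-2$ and $k-1$, and that
$$\beta_{k-1}=\nu(Z)-|B|,\qquad\beta_{k-2}=\nu(Z^*)-|B^*|.\tag{5.1}$$

Put $\chi=|Z|-N/2$. Lemma 5.2, applied to $\Delta$ and $\Delta^*$, gives $|F_1|-|F_0|=O(k2^{2k/3})$ w.h.p. The central limit theorem for the remaining faces yields $2\chi/\sqrt N\to G$ in distribution. By (2.1) and (5.1), w.h.p.
$$\beta_{k-1}-\beta_{k-2}=\chi+O(2^{2k/3}).\tag{5.2}$$
In particular, we may assume that $|\chi|\ge\sqrt N/\log k$.

We now describe the short cycles. By Lemma 2.1, each circuit of size at most $k^{3/2}$ lies in the facets of a single cluster. The union of one or two simplices has no homology in positive degree. So a cycle on such a circuit is a combination of the boundaries of the members of the cluster.

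The combinations supported in $Z$ have a basis of two kinds of cycles:

* the boundaries of holes;
* the cycles $\partial(U\pm U')$, where $U$ and $U'$ share a facet and this is the only one of their facets missing from $Z$.

Their total number $\nu_0(Z)$ does not depend on the field. By Lemma 5.2,
$$\nu_0(Z)=|B|+h_n+O(2^{2k/3})=O(k^{-1/4}\sqrt N).\tag{5.3}$$
The same statements hold for $Z^*$.

Work over $\mathbb F_p$. Take $c$ from Theorem 1.2, and use Lemma 5.2 with $\alpha=c$. Suppose that $\chi<0$. By (2.1), w.h.p.
$$\nu(Z[\tfrac12+6w]^*)\ge|\chi|-O(wN)>\nu_0(Z^*).$$
Since $Z[\frac12+6w]^*\subset Z^*$, this family contains a circuit of size greater than $k^{3/2}$. By Lemma 5.2, that circuit has size greater than $N^{1-c}$.

Theorem 1.2 now gives $|S(Z)|\le N^{1-c}$ w.h.p. By Lemma 5.2 again, every circuit of $Z$ has size at most $k^{3/2}$. Hence $\nu(Z)=\nu_0(Z)$, and (5.1) and (5.3) give
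$$\beta_{k-1}=h_n+O(2^{2k/3}).$$
If $\chi>0$, the same argument applied to $\Delta^*$ gives this estimate for $\beta_{k-2}$. With (5.2), this proves parts 1 and 2 in characteristic $p$.

Finally, $\nu_0\le\nu_{\mathbb Q}\le\nu_{\mathbb F_p}$ for both $Z$ and $Z^*$. We have shown that equality holds throughout for one of the two families. By (2.1) and (5.1), the Betti numbers of $\Delta$ over $\mathbb Q$ and $\mathbb F_p$ therefore agree w.h.p. This proves parts 1 and 2 in characteristic zero. Part 3 follows from the universal coefficient theorem. $\square$

## 6. Concluding Remarks

### 6.1. Homotopy Type

W.h.p. $\Delta$ is simply connected and has reduced homology in only two consecutive degrees. By Theorem 1.1, its localization at any fixed prime is therefore w.h.p. a wedge of localized spheres. We conjecture that $\Delta$ itself is w.h.p. homotopy equivalent to a wedge of spheres. This requires excluding all primes at once. Our proof does not do so, because the constants in Section 3 depend on $p$.

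### 6.2. Width of the Transition

The exponent in Theorem 1.2 was not optimized. Add the faces of $E$ one at a time in random order. It would be interesting to know whether only a bounded number of steps separates the birth of the first large cycle from the death of the last large cocycle, as happens for random matrices over $\mathbb F_p$.
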